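\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathcal R}
\newcommand{\Ssf}{\mathcal S_{sf}}
\newcommand{\tB}{\widetilde B}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\hx}{\hat x}
\newcommand{\cd}[2]{(#1\,\|\,#2)}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{conj}[prop]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\title{$\X$-variables and Quadrilaterals in Cluster Algebras of Arbitrary Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

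\begin{document}
\maketitle

\begin{abstract}
We prove Sherman-Bennett's conjecture that, for any marked surface, the $\X$-variables over the universal semifield are in bijection with quadrilaterals with a chosen diagonal. For every skew-symmetrizable exchange matrix, we show that they are in bijection with the ordered pairs of $\A$-variables whose two compatibility degrees equal $1$. This proves the exchangeability conjecture of Fu and Gyoda. We then drop the hypothesis of algebraic independence and, for a class containing the connected surface types of rank at least two, determine exactly which geometric coefficients preserve the bijection. We also show that the Poisson bracket detects $\X$-clusters.
\end{abstract}

\section{Introduction}

A seed pattern in the sense of Fomin and Zelevinsky \cite{FZ4} carries two families of functions: the cluster variables, or $\A$-variables, and the coefficients, or $\X$-variables. The latter are the coordinates on the cluster Poisson varieties of Fock and Goncharov \cite{FoG}. On a marked surface the $\A$-variables are indexed by tagged arcs \cite{FST,FT}, and it is natural to ask for an equally concrete index set for the $\X$-variables.

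Let $\Ssf$ be an $\X$-seed pattern over the universal semifield with algebraically independent initial variables. In types $A$, $B$, $C$ and $D$, Sherman-Bennett \cite[Theorem 1.1]{SB} showed that the $\X$-variables of $\Ssf$ correspond to quadrilaterals with a chosen diagonal. She conjectured the same for all marked surfaces \cite[Conjecture 6.1]{SB}. She also deduced, with a computer check in exceptional types, that in finite type the $\X$-variables correspond to exchangeable pairs of $\A$-variables, and hence to pairs of roots whose two compatibility degrees equal $1$.

The strongest later result we know is due to Cao, Keller and Qin \cite{CKQ}, who extended the bijection with exchangeable pairs to all skew-symmetrizable matrices. To recognize an exchangeable pair, however, one still has to find a seed in which the exchange takes place. Fu and Gyoda defined a compatibility degree $\cd{a}{a'}$ in all types, and conjectured that the criterion from finite type remains valid \cite[Conjecture 4.23]{FuG}. They proved this in rank $2$, for acyclic quivers, for weighted projective lines and for surfaces.

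We prove both conjectures.

\begin{thm}\label{thm:surface}
Let $\Ssf$ come from a marked surface. Sending a pair $(q_T(\gamma),\gamma)$ to the $\X$-variable of the arc $\gamma$ in the tagged triangulation $T$ is a well-defined bijection from quadrilaterals with a chosen diagonal to $\X(\Ssf)$.
\end{thm}

In an arbitrary seed, a \emph{quadrilateral with diagonal} will mean an $\A$-variable together with the set of its neighbors in the exchange matrix (Definition \ref{def:quad}).

\begin{thm}\label{thm:general}
For every skew-symmetrizable exchange matrix, there are canonical bijections between
\begin{enumerate}[(a)]
\item the $\X$-variables of $\Ssf$,
\item the quadrilaterals with diagonal,
\item the ordered pairs $(a,a')$ of $\A$-variables with $\cd{a}{a'}=\cd{a'}{a}=1$.
\end{enumerate}
The pairs in (c) are exactly the exchangeable pairs.
\end{thm}

The bijection between (a) and (b) is a short step from \cite{CKQ}, and Theorem \ref{thm:surface} adds to it an analysis of tagged triangulations. The main new point is (c), which describes the $\X$-variables without reference to any seed containing them.

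Next we remove algebraic independence. An $\A$-seed pattern $\R$ of geometric type gives an $\X$-seed pattern $\hat\R$, whose variables are the ratios of the two terms in the exchange relations. It is a copy of $\Ssf$ when the extended exchange matrices have full rank, which is the setting of \cite{CKQ}. Otherwise variables may coincide: in type $A_3$ their number can fall from $30$ to $18$ \cite[Example 4.4]{SB}.

\begin{thm}\label{thm:coeff}
Let $\R$ be of geometric type, and let $f$ be the natural surjection from quadrilaterals with diagonal to $\X(\hat\R)$.
\begin{enumerate}[(i)]
\item If no extended exchange matrix of $\R$ has a zero column, or two proportional columns whose ratio is a quotient of odd integers, then $f$ is a bijection.
\item If some extended exchange matrix has a zero column, or two columns equal up to sign, then $f$ is not a bijection.
\item If, in one extended exchange matrix, the greatest common divisor of each column is a power of $2$ (possibly $1$), then exactly one of (i) and (ii) applies.
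\end{enumerate}
\end{thm}

Part (iii) applies to every choice of coefficients when the exchange matrix has no zero column and has entries in $\{0,\pm1,\pm2\}$. This includes all connected classical and surface types of rank at least $2$. For patterns covered by neither (i) nor (ii) we have no criterion, and Examples \ref{ex:yes} and \ref{ex:no} show that both outcomes occur.

Finally, call $x$ and $x'$ \emph{log-canonical} if $\{x,x'\}/xx'$ is constant for the cluster Poisson bracket.

\begin{cor}\label{cor:poisson}
A set of $\X$-variables of $\Ssf$ is pairwise log-canonical if and only if some $\X$-cluster contains $x$ or $x^{-1}$ for every $x$ in the set.
\end{cor}

For pairs of variables in Grassmannian cluster algebras, this was conjectured by Golden, McLeod, Spradlin and Volovich \cite[Section 2.1]{GMSV}. The analogue for $\A$-variables is a theorem of Cao \cite{Cao}.

\section{Seed Patterns}

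Our conventions are those of \cite{FZ4}, and $[b]_+=\max(b,0)$.

\subsection{Seeds and mutation}

Fix an $n\times n$ integer matrix $B$ and a positive integer diagonal matrix $S=\operatorname{diag}(s_1,\dots,s_n)$ with $SB$ skew-symmetric. Seeds are indexed by the vertices $t$ of the $n$-regular tree $\TT_n$, and $\mu_kt$ denotes the neighbor of $t$ in direction $k$. Mutation in direction $k$ negates row and column $k$ of an exchange matrix, and replaces every other entry $b_{ij}$ by $b_{ij}+\operatorname{sgn}(b_{ik})[b_{ik}b_{kj}]_+$. On $\X$-variables it acts by
\begin{equation}\label{eq:xmut}
x_k'=x_k^{-1},\qquad x_j'=x_j\,x_k^{[b_{kj}]_+}(1+x_k)^{-b_{kj}}\quad(j\ne k).
\end{equation}
The pattern $\Ssf$ is generated by $B$ and $n$ independent variables.

An $\A$-seed pattern $\R$ of \emph{geometric type} assigns to $t$ a cluster $\mathbf a_t=(a_{1;t},\dots,a_{n;t})$ and an extended exchange matrix $\tB_t$, whose extra rows correspond to frozen variables. The term $\A$-variable never refers to a frozen variable, and a \emph{cluster monomial} is a monomial in the $\A$-variables of one cluster. Let $\PP$ be the group of Laurent monomials in the frozen variables, and put $L_t=\ZZ\PP[\mathbf a_t^{\pm1}]$. The exchange relation at $(t,k)$ is
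\begin{equation}\label{eq:exch}
a_ka_k'=M+M',\qquad M=\prod_i a_i^{[b_{ik}]_+},\qquad M'=\prod_i a_i^{[-b_{ik}]_+},
\end{equation}
where the products include the frozen variables. We call $(a_k,a_k')$ an \emph{exchangeable pair}.

The ratios $\hx_{k;t}=M/M'$ obey \eqref{eq:xmut} \cite[Proposition 3.9]{FZ4}, and they form the pattern $\hat\R$. Full rank of $\tB_t$ is preserved by mutation. When it holds, as it does for principal coefficients, the $\hx_{j;t}$ are algebraically independent and we identify $\hat\R$ with $\Ssf$.

\subsection{Laurent expansions and compatibility}

Two $\A$-variables are \emph{compatible} if some cluster contains both. We collect the known results that we need.

\begin{thm}[\cite{FZ4,GHKK,NZ,CL}]\label{thm:basic}\leavevmode
\begin{enumerate}[(a)]
\item For every $t$, each cluster monomial $w$ has an expansion
\[w=p\,\mathbf a_t^{\,g^t(w)}F_w^t(\hx_{1;t},\dots,\hx_{n;t}),\qquad p\in\PP.\]
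The $g$-vector $g^t(w)\in\ZZ^n$ and the $F$-polynomial $F^t_w\in\ZZ_{\ge0}[y_1,\dots,y_n]$ do not depend on the coefficients, and $F_w^t$ has constant term $1$.
\item The $g$-vectors of any cluster form a basis of $\ZZ^n$, and distinct cluster monomials have distinct $g$-vectors. Cluster monomials are linearly independent over $\ZZ\PP$.
\item If $g=g^t(w)$ and $g'=g^{\mu_it}(w)$, then $g_i'=-g_i$, and $g_j'=g_j+[b_{ji}]_+g_i-b_{ji}\min(g_i,0)$ for $j\neq i$.
\end{enumerate}
\end{thm}

\begin{thm}[Cao--Li {\cite[Sections 4, 6, 7]{CL}}]\label{thm:CL}\leavevmode
\begin{enumerate}[(a)]
\item Whether $a_{k;t}=a_{l;s}$ does not depend on the coefficients.
\item Two seeds containing a given set of $\A$-variables are joined, up to relabeling, by mutations that exchange no variable of that set.
\item Pairwise compatible $\A$-variables lie in a common cluster.
\item If $w\ne a_{k;t}$ is an $\A$-variable, the least exponent of $a_{k;t}$ in $w\in L_t$ is at most $0$. It equals $0$ if and only if $w$ and $a_{k;t}$ are compatible.
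\item Given vertices $t_0,s$ and $I\subseteq\{1,\dots,n\}$, there is a vertex $t$, reached from $t_0$ by mutations in $I$, with the following property. For each cluster monomial $u$ in $\mathbf a_s$ there is a monomial $v$ in $\{a_{j;t}:j\in I\}$ such that $g_j^{t_0}(u)=g_j^{t_0}(v)$ for all $j\in I$.
\end{enumerate}
\end{thm}

For $z=a_{k;t}$, the \emph{compatibility degree} $\cd zw$ is the degree of $F_w^t$ in $y_k$. For $\theta\in\ZZ^n$, write $F[\theta]$ for the maximum of $d\cdot\theta$ over the monomials $y^d$ of $F$.

\begin{thm}\label{thm:degree}\leavevmode
\begin{enumerate}[(a)]
\item {\upshape(Fu--Gyoda \cite{FuG})} The degree $\cd zw$ depends only on the $\A$-variables $z$ and $w$. It vanishes if and only if they are compatible.
\item {\upshape(Cao \cite[Theorem 1.2]{Cao}; see also \cite[Theorem 1.1]{CFM})} For cluster monomials $w$ and $v$, the sum $F_w^t[Sg^t(v)]+F_v^t[Sg^t(w)]$ is independent of $t$.
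\end{enumerate}
\end{thm}

Both terms in (b) are nonnegative. Evaluating the sum at a common seed therefore gives
\begin{equation}\label{eq:vanish}
F_w^t[Sg^t(v)]=0\quad\text{for all $t$, whenever $w$ and $v$ are monomials in the same cluster.}
\end{equation}

\begin{lem}\label{lem:unit}
An $\A$-variable $w$ that is a unit of $L_s$ belongs to $\mathbf a_s$.
\end{lem}

\begin{proof}
Up to sign, $w$ is a Laurent monomial. Setting all variables equal to $1$ gives $F^s_w(1,\dots,1)=1$, so $F_w^s=1$. Thus $w$ is compatible with all $n$ variables of $\mathbf a_s$, and by Theorem \ref{thm:CL}(c) it is one of them.
\end{proof}

\section{Seed Patterns from Surfaces}

\subsection{Tagged triangulations}

We use connected oriented marked surfaces as in \cite{FST}. Thus we exclude spheres with at most three punctures, monogons with at most one puncture, and the unpunctured digon and triangle. On a closed surface with one puncture, only plain arcs are used. Then $\A$-variables, seeds and mutations correspond to tagged arcs, tagged triangulations and flips, respectively \cite{FST,FT}.

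A tagged triangulation $T$ determines an ideal triangulation $T^\circ$. First change the tags at each puncture where all ends are notched. Then, wherever $T$ contains two tagged versions of one arc, draw them as a self-folded triangle. We say that the enclosing loop of this triangle \emph{represents} both versions. Any other side of a non-self-folded triangle of $T^\circ$ represents just the corresponding arc of $T$ or boundary segment.

Let $\gamma\in T$, and let $\sigma$ be an arc of $T$ or a boundary segment. They are \emph{adjacent} if they are represented by two different sides of a non-self-folded triangle. Each such triangle contributes $+1$ to $b_{\sigma\gamma}(T)$ if $\gamma$ follows $\sigma$ clockwise, and $-1$ otherwise. Flips act on this matrix by mutation \cite{FST}. This includes the boundary rows, as one sees by gluing a triangle to every boundary segment. Put
\[\tS_T(\gamma)=\{\sigma: b_{\sigma\gamma}(T)\neq0\}.\]

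\subsection{Quadrilaterals}

Call $\gamma$ a \emph{digon radius} in $T$ if one of its endpoints is a puncture at which exactly two ends of arcs of $T$ meet.

\begin{lem}\label{lem:shape}
If $\gamma$ is not a digon radius, then $\tS_T(\gamma)$ is the set of elements adjacent to $\gamma$.

If $\gamma$ is a digon radius, then the puncture $p$ in the definition is unique, and the second end at $p$ belongs to an arc $\delta\neq\gamma$. Two triangles of $T^\circ$ form a once-punctured digon $D$ around $p$ containing $\gamma$ and $\delta$. The set $\tS_T(\gamma)$ consists of the elements represented by the sides of $D$, and the only other element that can be adjacent to $\gamma$ is $\delta$.
\end{lem}

\begin{proof}
Suppose first that $T$ contains a second tagged version $\delta$ of $\gamma$. Then $\gamma$ is a digon radius at the enclosed puncture. The triangle outside the enclosing loop is not self-folded, since otherwise the surface would be a thrice-punctured sphere. Together with the self-folded triangle it forms $D$. It is the only triangle contributing to column $\gamma$, so nothing cancels. The other endpoint of $\gamma$ meets $\gamma$, $\delta$ and the sides of $D$, so it is not a second puncture with two ends.

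Otherwise $\gamma$ is a side of two non-self-folded triangles, with sides $(\gamma,\alpha,\beta)$ and $(\gamma,\alpha',\beta')$ in clockwise order. The sides $\alpha,\alpha'$ contribute with one sign, and $\beta,\beta'$ with the other. So cancellation occurs only if $\alpha=\beta'$ or $\alpha'=\beta$.

The sides $\alpha$ and $\beta'$ meet at an endpoint $p$ of $\gamma$. By orientability, $\alpha=\beta'$ exactly when the two triangles close up around $p$, that is, when $p$ is a puncture with two ends in $T^\circ$. This is equivalent to $p$ having two ends in $T$: the two counts differ only at the base of a self-folded triangle, and there both are at least three. The same applies to $\alpha'=\beta$ and the other endpoint of $\gamma$. The two equalities cannot both hold, again because the surface is not a thrice-punctured sphere. If neither holds, nothing cancels. If, say, $\alpha=\beta'$, then this arc is $\delta$, and the two triangles form a digon $D$ with distinct sides $\beta$ and $\alpha'$.
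\end{proof}

The digon $D$ contains four tagged radii, whose compatibility graph is a $4$-cycle. The two neighbors of $\gamma$ in this cycle are $\delta$ and its flip $\delta'$.

\begin{defn}
The \emph{quadrilateral} $q_T(\gamma)$ is the set of arcs and boundary segments adjacent to $\gamma$, together with $\delta$ and $\delta'$ if $\gamma$ is a digon radius. A \emph{quadrilateral with a chosen diagonal} is a pair $(q_T(\gamma),\gamma)$.
\end{defn}

For polygons and once-punctured polygons, these are the quadrilaterals enumerated in \cite[Section 4.1]{SB}. In general the diagonal has to be recorded separately: on the once-punctured torus, $q_T(\gamma)\cup\{\gamma\}=T$ for all three arcs $\gamma\in T$.

\begin{lem}\label{lem:flip}\leavevmode
\begin{enumerate}[(a)]
\item The set $q_T(\gamma)$ determines $\tS_T(\gamma)$.
\item If $T'$ is the flip of $T$ at an arc $\eta\neq\gamma$ with $b_{\eta\gamma}(T)=0$, then $q_{T'}(\gamma)=q_T(\gamma)$.
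\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma \ref{lem:shape}, $q_T(\gamma)$ is either $\tS_T(\gamma)$ or $\tS_T(\gamma)\sqcup\{\delta,\delta'\}$. In the first case its arcs are pairwise compatible. In the second, $\{\delta,\delta'\}$ is its only incompatible pair.

(b) The mutation does not change column $\gamma$, so $\tS_{T'}(\gamma)=\tS_T(\gamma)$. By symmetry between $T$ and $T'$, it remains to show that a digon radius in $T$ is a digon radius in $T'$, with the same pair $\{\delta,\delta'\}$. If $\eta=\delta$, the flip just interchanges $\delta$ and $\delta'$. Otherwise, by Lemma \ref{lem:shape}, $T'$ still contains $\gamma$, $\delta$ and all arcs represented by the sides of $D$. No further arc compatible with these can enter $D$, so $T'$ agrees with $T$ on $D$.
\end{proof}

\section{$\X$-seed Patterns of Arbitrary Type}

Let $\R$ be any $\A$-seed pattern of geometric type.

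\begin{defn}\label{def:quad}
The set of \emph{sides} at $(t,k)$ is $\Sigma_{k;t}=\{a_{j;t}:1\le j\le n,\ b_{jk;t}\ne0\}$. A \emph{quadrilateral with diagonal} is a pair $(\Sigma_{k;t},a_{k;t})$. We write $Q$ for the set of these pairs.
\end{defn}

By Theorem \ref{thm:CL}(a), $Q$ does not depend on the coefficients. The next lemma is the general form of the argument in \cite[Proposition 4.2]{SB}.

\begin{lem}\label{lem:local}
Let $(a,a')$ be the exchangeable pair at $(t,k)$, and suppose that $\mathbf a_s$ contains $\Sigma_{k;t}$. Then there is an index $l$ with $\Sigma_{l;s}=\Sigma_{k;t}$ for which one of the following holds:
\begin{itemize}
\item the pair at $(s,l)$ is $(a,a')$, and $\hx_{l;s}=\hx_{k;t}$;
\item the pair at $(s,l)$ is $(a',a)$, and $\hx_{l;s}=\hx_{k;t}^{-1}$.
\end{itemize}
\end{lem}

\begin{proof}
By Theorem \ref{thm:CL}(b), we can pass from $t$ to $s$ without exchanging a side. A mutation at $j\ne k$ with $b_{jk}=0$ leaves column $k$ and the relation \eqref{eq:exch} unchanged. A mutation at $k$ interchanges $a$ with $a'$, and $M$ with $M'$.
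\end{proof}

\begin{prop}\label{prop:surj}
The map $f:Q\to\X(\hat\R)$ given by $(\Sigma_{k;t},a_{k;t})\mapsto\hx_{k;t}$ is a well-defined surjection. The map $(\Sigma_{k;t},a_{k;t})\mapsto(a_{k;t},a_{k;\mu_kt})$ is a well-defined bijection from $Q$ to the set of exchangeable pairs.
\end{prop}

\begin{proof}
Both maps are well defined by Lemma \ref{lem:local}, and both are clearly onto. By linear independence of cluster monomials, the product $aa'$ determines the cluster monomials occurring in \eqref{eq:exch}. Hence the pair $(a,a')$ determines the sides.
\end{proof}

The proof of injectivity refines the divisibility arguments of \cite{GLS,CKQ}.

\begin{prop}\label{prop:inj}
Under the hypothesis of Theorem \ref{thm:coeff}(i), $f$ is injective.
\end{prop}

\begin{proof}
The hypothesis implies that every seed is coprime \cite[Lemma 3.1]{BFZ}. Therefore, by \cite[Corollary 1.7]{BFZ}, an element of $L_t\cap L_{\mu_1t}\cap\dots\cap L_{\mu_nt}$ lies in $L_s$ for every $s$.

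Suppose that $\hx_{k;t}=\hx_{l;s}$. Write this as $M/M'=N/N'$, using the monomials of the two exchange relations. Let $u=a_{j;t}$ be an $\A$-variable occurring in $M$. Then $N/u$ lies in $L_t$, and in $L_{\mu_it}$ for $i\ne j$, because $u$ is a unit in these rings. Moreover,
\[N/u=(M/u)\,N'/M'.\]
This lies in $L_{\mu_jt}$, because $M/u$ and $N'$ do, and because $M'$ does not involve $u$ and so is a unit there. Hence $N/u\in L_s$. As $N$ is a unit of $L_s$, so is $u$, and Lemma \ref{lem:unit} gives $u\in\mathbf a_s$. The same argument applies to $M'$. Thus $\Sigma_{k;t}\subseteq\mathbf a_s$.

Lemma \ref{lem:local} now provides an index $l'$ with $\hx_{l';s}=\hx_{k;t}^{\pm1}=\hx_{l;s}^{\pm1}$. Columns $l'$ and $l$ of $\tB_s$ are then equal up to sign, so $l'=l$. The sign is $+$, because column $l$ is nonzero. By the same lemma, $(\Sigma_{l;s},a_{l;s})=(\Sigma_{k;t},a_{k;t})$.
\end{proof}

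The remaining ingredient is the conjecture of Fu and Gyoda, whose proof we postpone to Section \ref{sec:proof}.

\begin{prop}\label{prop:exch}
If $\cd zw=\cd wz=1$, then $(z,w)$ is an exchangeable pair.
\end{prop}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take principal coefficients. All extended exchange matrices have full rank, so Propositions \ref{prop:surj} and \ref{prop:inj} give bijections between $\X(\Ssf)$, $Q$ and the exchangeable pairs. An exchangeable pair has both degrees equal to $1$, since the $F$-polynomial of $a_k'$ is $1+y_k$. Proposition \ref{prop:exch} is the converse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
The sides of $\gamma$ in the seed $T$ are the arcs in $\tS_T(\gamma)$. By Lemma \ref{lem:flip}(a), we therefore have a well-defined surjection from the pairs $(q_T(\gamma),\gamma)$ to $Q$. Suppose that $\gamma$ has the same sides in $T$ and in $T'$. By Theorem \ref{thm:CL}(b), $T$ and $T'$ are joined by flips that avoid $\gamma$ and its sides. Lemma \ref{lem:flip}(b) then gives $q_T(\gamma)=q_{T'}(\gamma)$. So the surjection is a bijection, and we compose it with the bijection $Q\to\X(\Ssf)$.
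\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coeff}]
Part (i) is Proposition \ref{prop:inj}.

For (ii), if column $k$ is zero, then the diagonals $a_k$ and $a_k'$ both give the value $1$. If columns $k\ne l$ are equal up to sign, then the diagonal $a_k$ gives the same value as $a_l$ or $a_l'$.

For (iii), mutation at $k\neq j$ changes the entries of column $j$ by multiples of $b_{kj}$, apart from negating $b_{kj}$ itself. So the greatest common divisor of each column is invariant under mutation. The ratio of two proportional columns is therefore always of the form $\pm2^r$, and this is a quotient of odd integers only for $r=0$.
\end{proof}

\subsection{The remaining case}

Neither of the following patterns falls under (i) or (ii) of Theorem \ref{thm:coeff}.

\begin{ex}\label{ex:yes}
Let $B$ be the $2\times2$ zero matrix, with one frozen variable $a_3$ and frozen row $(1,3)$. The four elements of $Q$ have the distinct values $a_3^{\pm1}$ and $a_3^{\pm3}$. So $f$ is a bijection.
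\end{ex}

\begin{ex}\label{ex:no}
Take no frozen variables, and let
\[
B=\begin{bmatrix}0&-2&1&3\\2&0&-1&-3\\-1&1&0&0\\-1&1&0&0\end{bmatrix},\qquad
\mu_3(B)=\begin{bmatrix}0&-1&-1&3\\1&0&1&-3\\1&-1&0&0\\-1&1&0&0\end{bmatrix}.
\]
Up to relabeling, these two matrices form the whole mutation class. Neither has two columns equal up to sign. Put
\[K=\frac{a_1^2+a_2^2+a_3a_4}{a_1a_2},\qquad H=\frac{(K-1)(K+2)}{a_3a_4},\]
and mutate in directions $4,2,1,4,2,3,4,2$, in this order. Direct substitution shows that the resulting cluster is
\[\bigl((K-1)(a_1+a_2)/a_4,\ \ Ha_2,\ \ Ha_1,\ \ (K-1)Ha_3\bigr),\]
and that the first column of its matrix is $(0,1,-1,0)^T$. The first variable $\hx_1$ of this seed is thus $a_2/a_1$, with sides $\{Ha_1,Ha_2\}$. But $a_2/a_1$ also occurs, with sides $\{a_1,a_2\}$, after mutating the initial seed in direction $3$. So $f$ is not injective.
\end{ex}

\section{Proof of Proposition \ref{prop:exch}}\label{sec:proof}

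The statement does not depend on the coefficients, so we assume that $\R$ has full rank. We will write $zw$ as a sum of two cluster monomials, and then find a seed in which this is an exchange relation. The model is the argument for cluster categories in \cite{BMRRT}, with gradings taking the place of exchange triangles.

\subsection{The grading attached to an $\A$-variable}

Let $z=a_{k;t}$. By full rank, we can give the variables of $\mathbf a_t$ and the frozen variables rational degrees such that $\deg\hx_{k;t}=1$ and $\deg\hx_{j;t}=0$ for $j\ne k$. We call this a \emph{$z$-grading}. A quotient of homogeneous elements of $L_t$ is also called homogeneous. A decomposition into homogeneous elements of distinct degrees is unique, as one sees by clearing denominators.

A mutation in direction $j\neq k$ has a homogeneous exchange relation, and by \eqref{eq:xmut} it preserves the degrees of all the $\hx_i$. By Theorem \ref{thm:CL}(b), our grading is therefore a $z$-grading for every seed containing $z$. In particular, the homogeneous components of an $\A$-variable $w$ can be computed in any such seed. They are obtained by sorting the terms of $F_w^t$ by their degree in $y_k$. Hence the highest and lowest degrees in $w$ differ by $\cd zw$, and $w$ is homogeneous exactly when it is compatible with $z$.

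\begin{lem}\label{lem:sides}
Suppose that $zw=p_1m_1+p_2m_2$, where $z,w$ are $\A$-variables, $p_i\in\PP$, and the $m_i$ are cluster monomials. An $\A$-variable $u$ compatible with $z$ and $w$ is compatible with every variable occurring in $m_1$ or $m_2$.
\end{lem}

\begin{proof}
Expand in a seed containing $u$, and use a $u$-grading. The product $zw$ is homogeneous. By positivity, no terms cancel on the right side, so each $m_i$ is homogeneous. In a $\QQ$-graded domain, the factors of a nonzero homogeneous element are homogeneous.
\end{proof}

\subsection{Extreme components}

The fact that extreme parts of an $\A$-variable are again cluster monomials also underlies the freezing operators of \cite{Qin} and the polytope methods of \cite{Pan}. We prove the version we need.

\begin{lem}\label{lem:extreme}
Let $z$ and $w$ be incompatible. In a $z$-grading, the lowest and the highest component of $w$ each have the form $p\,z^{-r}m$. Here $p\in\PP$, $1\le r\le\cd zw$, and $m$ is a cluster monomial whose variables are compatible with $z$ and different from $z$.
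\end{lem}

\begin{proof}
We begin with the lowest component. Let $z=a_{k;t_0}$, let $\mathbf a_s$ contain $w$, and let $I$ be the set of indices other than $k$. Choose $t$ as in Theorem \ref{thm:CL}(e), so that $z=a_{k;t}$. By Theorem \ref{thm:basic}(c), a mutation in $I$ transforms the $I$-entries of a $g$-vector by a rule involving only those entries. So the equalities in Theorem \ref{thm:CL}(e) remain true with $t$ in place of $t_0$. This gives
\begin{equation}\label{eq:pos}
g_j^t(u)\ge0\qquad\text{for all $u\in\mathbf a_s$ and $j\in I$.}
\end{equation}

Let $\theta$ be the sum of the vectors $g^t(u)$ for $u\in\mathbf a_s$. These vectors form a basis, so \eqref{eq:pos} implies $\theta_j>0$ for all $j\in I$. By \eqref{eq:vanish}, every monomial $y^d$ of $F_w^t$ satisfies $\sum_jd_js_j\theta_j\le0$. Hence the only monomial with $d_k=0$ is $1$. The lowest component of $w$ is therefore
\[p\,\mathbf a_t^{\,g^t(w)}=p\,z^{-r}m,\qquad r=-g_k^t(w),\]
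and by \eqref{eq:pos} $m$ is a monomial in the $a_{j;t}$ with $j\in I$.

If $r\le0$, then $w$ has the $g$-vector of a cluster monomial in $\mathbf a_t$. It then equals that monomial, and $\cd zw=0$, a contradiction. So $r\geq1$.

For the upper bound, write $w=\sum_iz^iP_i$ in $L_t$, with the $P_i$ free of $z$. By positivity, $P_{-r}\neq0$. Substitute $z=(M+M')/z'$ from \eqref{eq:exch}. Since $w\in L_{\mu_kt}$, we find that $(M+M')^r$ divides $P_{-r}$. The degrees of $M$ and $M'$ differ by $1$, so the highest and lowest degrees in $P_{-r}$ differ by at least $r$. All terms of $z^{-r}P_{-r}$ are terms of $w$, and so $r\le\cd zw$.

For the highest component, replace every $\tB_t$ by $-\tB_t$. This preserves the exchange relations and inverts every $\hx_{j;t}$. The negative of our grading is thus a $z$-grading for the new pattern. It has the same difference between the extreme degrees of $w$, and its lowest component is our highest one. So the case already treated applies.
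\end{proof}

\subsection{Finding the seed}

Suppose that $\cd zw=\cd wz=1$. In a $z$-grading, $w$ has exactly two components. By Lemma \ref{lem:extreme},
\begin{equation}\label{eq:two}
zw=p_1m_1+p_2m_2,
\end{equation}
where the variables of the cluster monomials $m_1,m_2$ are compatible with $z$ and different from $z$. Interchanging $z$ and $w$ gives a second such expression, in which the variables are compatible with $w$. By linear independence, the two expressions involve the same cluster monomials. So every variable occurring in $m_1$ or $m_2$ is compatible with both $z$ and $w$.

By Lemma \ref{lem:sides}, these variables are pairwise compatible. By Theorem \ref{thm:CL}(c), some cluster $\mathbf a_t$ contains all of them and also $z=a_{k;t}$.

Now \eqref{eq:two} is the expansion of $zw$ in $L_t$. Hence $F_w^t=1+y^d$ with $d_k=1$. After numbering the terms suitably,
\[w=z^{-1}p_1m_1(1+\hx_t^{\,d}),\]
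where $p_1m_1$ and $\hx_t^{\,d}$ are free of $z$. Since $w\in L_{\mu_kt}$, the binomial $1+\hx_{k;t}$ divides $1+\hx_t^{\,d}$ in $L_t$. By full rank, we can specialize $\hx_{k;t}$ to $-1$ while giving the other $\hx_{j;t}$ arbitrary nonzero complex values. It follows that $d_j=0$ for $j\ne k$.

Thus $w=(p_1m_1/M')\,z'$, where $z'=a_{k;\mu_kt}$. This is a unit of $L_{\mu_kt}$, so $w\in\mathbf a_{\mu_kt}$ by Lemma \ref{lem:unit}. The only variable of that cluster incompatible with $z$ is $z'$. Therefore $w=z'$. \qed

\section{Corollaries and Conjectures}

The field of $\Ssf$ carries a Poisson bracket, given in every seed by $\{x_i,x_j\}=s_ib_{ij}x_ix_j$ \cite{GSV,FoG}. We use principal coefficients to identify $\Ssf$ with $\hat\R$. We need one more result of Cao, Keller and Qin \cite[Section 6]{CKQ}: the $F$-polynomials $F_w^t$ of the $\A$-variables $w\notin\mathbf a_t$ are irreducible and pairwise distinct.

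\begin{proof}[Proof of Corollary \ref{cor:poisson}]
The variables of one $\X$-cluster and their inverses are clearly pairwise log-canonical. For the converse, let $x=\hx_{k;t}$ and $x'=\hx_{l;s}$ be log-canonical, and let $(a,a')$ be the exchangeable pair at $(t,k)$. We claim that every $w\in\Sigma_{l;s}$ is compatible with every element of $\Sigma_{k;t}$.

Let $E=a\,\partial/\partial a$, the derivative being taken in the variables of $L_t$. The exponent of $a$ in $\hx_{j;t}$ is $b_{kj;t}$, so $x^{-1}\{x,\cdot\}=s_kE$ on the field of $\Ssf$. Thus $E(x')/x'$ is constant. By \cite[Proposition 3.13]{FZ4},
\[x'=\hx_t^{\,c}\prod_{w\in\Sigma_{l;s}}F_w^t(\hx_t)^{\beta_w}\]
for some $c\in\ZZ^n$, where the $\beta_w$ are the nonzero entries of column $l$ of $B_s$. So $\sum_w\beta_wE(F_w^t)/F_w^t$ is constant. The nonconstant $F_w^t$ are irreducible and pairwise coprime, so each divides $E(F_w^t)$ as a polynomial in $\hx_t$. But $E$ does not raise degrees, and it kills constant terms. Hence $E(F_w^t)=0$.

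It follows that $w=a^rP$, with $P\in L_t$ free of $a$. We apply Theorem \ref{thm:CL}(d) at $t$ and at $\mu_kt$. If $r>0$, then $w=a$. If $r<0$, then $w$ is $(a')^{-r}$ times a function free of $a'$, so $w=a'$. In these two cases the claim is clear. If $r=0$, then $w$ is compatible with both $a$ and $a'$, and the claim follows from Lemma \ref{lem:sides} applied to \eqref{eq:exch}.

Given a pairwise log-canonical set, the sides of all its members are therefore pairwise compatible. They lie in a single cluster by Theorem \ref{thm:CL}(c). By Lemma \ref{lem:local}, the corresponding $\X$-cluster contains each member or its inverse.
\end{proof}

This sharpens the statement that different quadrilaterals give different functions.

\begin{cor}
Two $\X$-variables $x,x'$ of $\Ssf$ are algebraically independent unless $x'=x^{\pm1}$.
\end{cor}

\begin{proof}
Algebraically dependent functions Poisson commute. By Corollary \ref{cor:poisson}, $x$ and $x'$ then lie in one $\X$-cluster up to inversion. The distinct members of an $\X$-cluster are independent.
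\end{proof}

The monomials $M$ and $M'$ determine $\hx_{k;t}$ up to inversion. So Propositions \ref{prop:surj} and \ref{prop:inj} extend \cite[Corollary 6.3]{SB} beyond classical type and beyond full rank.

\begin{cor}
Under the hypothesis of Theorem \ref{thm:coeff}(i), the right side of an exchange relation determines the two variables being exchanged.
\end{cor}

Our results index the $\X$-variables, but do not characterize them among rational functions. Let $\Gamma$ be the multiplicative group generated by all $x$ and $1+x$ with $x\in\X(\Ssf)$. Tests of the following kind have been used heuristically in work on scattering amplitudes. We have not been able to prove it.

\begin{conj}
If $B$ is skew-symmetric, then $\X(\Ssf)=\{x\in\Gamma: 1+x\in\Gamma\}$.
\end{conj}

Skew-symmetry cannot be omitted. For $b_{12}=1$ and $b_{21}=-2$, the function $x=x_1(1+x_2)$ and $1+x$ both lie in $\Gamma$, but $x$ is not an $\X$-variable.

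\end{document}
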